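\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
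\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ov}[1]{\langle#1\rangle}

\title{A direct proof of the Tracy--Widom limit\\ for the free sum of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be deterministic Hermitian or real symmetric matrices, and let $U$ be a Haar unitary or orthogonal matrix. Ji and Park showed that the largest eigenvalue of $A+UBU^*$ has Tracy--Widom fluctuations. We give a short proof of their theorem, under weaker assumptions and for both symmetry classes at once. We move the eigenvalues of $A$ and $B$ linearly to those of two Gaussian matrices, and show by integration by parts on the group that the edge statistics do not change in the limit. No local law and no universality theorem is used as an input. The only results taken from random matrix theory are classical facts about the GUE and GOE.
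\end{abstract}

{\footnotesize\textit{AMS Subject Classification (2020)}: 60B20, 46L54}

\section{Introduction}

The subject of this paper is the largest eigenvalue $\lambda_1$ of
\begin{equation}\label{eq:model}
H=A+UBU^*,
\end{equation}
where $A,B$ are deterministic real diagonal $N\times N$ matrices and $U$ is Haar distributed on the unitary or the orthogonal group. If the spectral distributions of $A$ and $B$ tend to $\mu_\alpha$ and $\mu_\beta$, then that of $H$ tends to the free convolution $\mu_\alpha\boxplus\mu_\beta$ \cite{Voi91}. Ji and Park \cite{JP} proved that $\lambda_1$ obeys the Tracy--Widom law on the scale $N^{-2/3}$. Their main hypotheses are that the convergence to $\mu_\alpha,\mu_\beta$ is fast, and that these measures have power-law upper edges with exponents in $(-1,1)$.

Their proof runs a Dyson Brownian motion from $H$. It extends the local law of Bao, Erd\H{o}s and Schnelli \cite{BES20} to an entrywise law along the flow, applies the relaxation theorem of Landon and Yau \cite{LY}, and removes the Gaussian component by a Green function comparison that decomposes $U$ column by column.

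We stay inside the model \eqref{eq:model} instead. If $A'$ and $B'$ list the eigenvalues of two independent Gaussian matrices, then $A'+UB'U^*$ has the spectrum of a Gaussian matrix. So it is enough to show that the law of the rescaled top eigenvalues has a small derivative with respect to $(A,B)$. This takes three ingredients:
\begin{itemize}
\item[(i)] an upper bound on $\lambda_1$, with a resolvent estimate at one real point just above the edge;
\item[(ii)] an expansion of weighted traces of the resolvent up to an error $N^{-4/3}$;
\item[(iii)] a bound, in expectation only, on eigenvector overlaps near the edge.
\end{itemize}

All three rest on one fact: the error $Q$ in the subordination equation is essentially the divergence of a vector field on the group. For (i), we show that a divergence has exponential tails because the Jacobian of a map of degree one has mean one. This bounds $Q$ at the required order with no a priori information on the resolvent, so entrywise estimates and fluctuation averaging are not needed. A continuity argument on the real axis then gives (i).

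In (ii), the cancellations that a comparison argument needs are supplied by two exact linear identities, which only express that $H$ is the sum of its two summands. The coefficients of the expansion need not be computed, since the deterministic solution satisfies the same expansion and thereby identifies them. The remaining terms are again of the form $Q$. They are integrated by parts and bounded using (iii), which is itself obtained from one more integration by parts.

\subsection{Related works}
The identity from which $Q$ arises goes back to Pastur and Vasilchuk \cite{PV}. Approximate subordination functions were used by Kargin \cite{Kar}, and in the form adopted here by Bao, Erd\H{o}s and Schnelli \cite{BES17,BES20}, who proved optimal local laws and rigidity. The square-root edge of the free convolution and the equation that locates it are found in \cite{BESs,BES20}; we reprove the part that we need. Bulk universality is due to Che and Landon \cite{CL}.

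We know of no proof of the full edge theorem other than \cite{JP}. Ahn \cite{Ahn} treated the unitary case for certain beta distributions by Bessel generating functions, and Keating and Xu \cite{KX} treated $\beta$-additions of Gaussian and Laguerre ensembles. Recently Bourgade and Huang \cite{BH} showed that loop equations characterize the Airy$_\beta$ process, with applications to Wigner matrices and regular graphs. Their theorem could presumably replace Dyson Brownian motion for \eqref{eq:model} too, once a local law and the loop equations are verified. The argument below does not need it.

Several ideas are borrowed. Following a continuous path to a Gaussian matrix while renormalizing the edge is the strategy of Lee and Schnelli \cite{LS} for deformed Wigner matrices. Closing the equations by exchanging $A$ and $B$ is done in \cite{BES20,JP}. Centering an observable and bounding its overlaps by a trace with two resolvents comes from work on eigenstate thermalization \cite{CES,CEHK}. Finally, Lemma \ref{lem:div} adapts to a compact group a change of variables argument known on Wiener space \cite{Ram,UZ}.

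\subsection{Organization}
Section \ref{sec:main} states the theorem, and Section \ref{sec:prelim} sets up the deterministic edge and the calculus on the group. In Section \ref{sec:proof} we state two propositions and deduce the theorem. They are proved in Sections \ref{sec:edge} and \ref{sec:comp}. Section \ref{sec:lemmas} supplies ingredients (ii) and (iii), and Appendix \ref{sec:app} contains the elementary analysis of the free convolution.

\begin{nrem}
We write $\tr=N^{-1}\Tr$, and $\norm{\cdot}$, $\norm{\cdot}_2$ for the operator and Hilbert--Schmidt norms. Positive constants $c,C$ are independent of $N$, and $a\sim b$ means $cb\le a\le Cb$. The size $N$ is large and may run along any subsequence of the integers. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-n})$ for every $n$. The index $\iota$ takes the two values $A$ and $B$.
\end{nrem}

\section{Definitions and main result}\label{sec:main}

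\begin{defn}
Let $A,B$ be deterministic real diagonal $N\times N$ matrices with empirical spectral distributions $\mu_A,\mu_B$. Let $U$ be Haar distributed on the unitary group, in which case we set $\sigma=0$, or on the orthogonal group, in which case $\sigma=1$. We put $\wt B=UBU^*$ and denote the eigenvalues of $H=A+\wt B$ by $\lambda_1\ge\dots\ge\lambda_N$.
\end{defn}

\begin{defn}
A compactly supported probability measure $\mu$ on $\R$, with upper edge $e_\mu=\sup\supp\mu$, is \emph{admissible} if
\[
\mu(\{e_\mu\})=0\qquad\text{and}\qquad\int\frac{\dd\mu(x)}{(e_\mu-x)^2}=\infty .
\]
\end{defn}

\begin{assump}\label{ass}
There are admissible measures $\mu_\alpha,\mu_\beta$ such that, as $N\to\infty$,
\begin{itemize}
\item[(i)] $\mu_A\to\mu_\alpha$ and $\mu_B\to\mu_\beta$ weakly;
\item[(ii)] $\limsup e_{\mu_A}\le e_{\mu_\alpha}$ and $\limsup e_{\mu_B}\le e_{\mu_\beta}$;
\item[(iii)] $\norm A+\norm B\le C$.
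\end{itemize}
\end{assump}

Note that (i) and (ii) force $e_{\mu_A}\to e_{\mu_\alpha}$ and $e_{\mu_B}\to e_{\mu_\beta}$. The next lemma, proved in Appendix \ref{sec:app}, defines the centering and the scale.

\begin{lem}\label{lem:sqrt}
Let $\mu_\alpha,\mu_\beta$ be admissible and let $E_+$ be the upper edge of $\mu_\alpha\boxplus\mu_\beta$. Near $E_+$ this measure has a density $\rho$, and for some $\gamma_+>0$,
\[
\lim_{x\nearrow E_+}\frac{\rho(x)}{\sqrt{E_+-x}}=\frac{\gamma_+^{3/2}}{\pi}.
\]
\end{lem}

Let $F_2$ and $F_1$ be the GUE and GOE Tracy--Widom distribution functions, and let $d_L$ be the L\'evy distance.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass} holds and that
\begin{equation}\label{eq:rate}
d_L(\mu_A,\mu_\alpha)+d_L(\mu_B,\mu_\beta)=o(N^{-2/3}).
\end{equation}
Then for every $s\in\R$,
\[
\lim_{N\to\infty}\P\big(\gamma_+N^{2/3}(\lambda_1-E_+)\le s\big)=
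\begin{cases}F_2(s)&\text{in the unitary case},\\ F_1(s)&\text{in the orthogonal case}.\end{cases}
\]
Without \eqref{eq:rate}, the same limit holds with $E_+$ replaced by the $N$-dependent edge $E$ defined in \eqref{eq:Egamma}.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.5]{JP}. There $\mu_\alpha$ and $\mu_\beta$ have densities comparable to $(e_\mu-x)^t$ near their upper edges, with $t\in(-1,1)$, so they are admissible. The left side of \eqref{eq:rate} is assumed there to be at most $N^{-1+\epsilon}$ for every $\epsilon>0$.
\end{rem}

\begin{rem}
Our $\gamma_+$ is the constant $\gamma_0$ of \cite{JP}. The factor $\gamma_0^{-1}$ in the statement of their theorem is a misprint for $\gamma_0$, as one sees by dilating $A$ and $B$. Their Proposition 4.2 has the normalization used here.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{The deterministic edge}
For a compactly supported probability measure $\mu$, let $g_\mu(z)=\int(z-x)^{-1}\dd\mu(x)$. This function is positive and decreasing on $(e_\mu,\infty)$, and we denote its inverse there by $\omega_\mu$. We abbreviate $g_{\mu_A}=g_A$, $\omega_{\mu_\alpha}=\omega_\alpha$, and so on. For those $u>0$ where the terms are defined, set
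\[
Z_{\alpha\beta}(u)=\omega_\alpha(u)+\omega_\beta(u)-\frac1u,\qquad Z(u)=\omega_A(u)+\omega_B(u)-\frac1u .
\]
The following lemma is also proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:det}
Under Assumption \ref{ass} the following hold for large $N$.
\begin{itemize}
\item[(i)] $Z_{\alpha\beta}$ has a unique critical point $g_+$. Moreover $Z_{\alpha\beta}(g_+)=E_+$ and $Z_{\alpha\beta}''(g_+)=2\gamma_+^{-3}$.
\item[(ii)] $Z$ has a unique critical point $g_*$. With
\begin{equation}\label{eq:Egamma}
E=Z(g_*),\qquad \gamma=\big(2/Z''(g_*)\big)^{1/3},
\end{equation}
we have $(g_*,E,\gamma)\to(g_+,E_+,\gamma_+)$ and $\omega_A(g_*)\to\omega_\alpha(g_+)>e_{\mu_\alpha}$, and likewise for $B$. For each fixed $c>0$,
\begin{equation}\label{eq:slope}
-Z'(u)\sim g_*-u,\qquad -\omega_\iota'(u)\sim1,\qquad u\in[c,g_*].
\end{equation}
\item[(iii)] With $C$ depending only on $\mu_\alpha$ and $\mu_\beta$,
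\[
|E-E_+|\le C\sum_{j=0,1}\Big(\big|(g_A-g_\alpha)^{(j)}(\omega_\alpha(g_+))\big|+\big|(g_B-g_\beta)^{(j)}(\omega_\beta(g_+))\big|\Big).
\]
In particular, \eqref{eq:rate} implies $E-E_+=o(N^{-2/3})$.
\end{itemize}
\end{lem}

Since $Z''(g_*)>0$, the numbers $g_*,E,\gamma$ depend smoothly on the entries of $A$ and $B$.

\subsection{Gaussian matrices}
Let $W$ be a GUE ($\sigma=0$) or GOE ($\sigma=1$) matrix, normalized so that its limiting spectral distribution is the semicircle law $\mu_{\rm sc}$ on $[-2,2]$. We use three classical facts.
\begin{itemize}
\item[(G1)] Almost surely $\mu_W\to\mu_{\rm sc}$ and the extreme eigenvalues tend to $\pm2$; see \cite{AGZ}.
\item[(G2)] For fixed $\omega>2$ and $j=1,2$, the variables $\Tr(\omega-W)^{-j}-N\int(\omega-x)^{-j}\dd\mu_{\rm sc}(x)$ are tight; see \cite{BY}.
\item[(G3)] $N^{2/3}(\lambda_1(W)-2)$ converges in law, with continuous limiting distribution function $F_{2-\sigma}$; see \cite{TW94,TW96,AGZ}.
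\end{itemize}

\subsection{Calculus on the group}
In the unitary case let $(T_k)$ be an orthonormal basis of the anti-Hermitian matrices. In the orthogonal case let it consist of the matrices $\mathbf e_i\mathbf e_j^*-\mathbf e_j\mathbf e_i^*$, $i<j$. For every complex matrix $S$,
\begin{equation}\label{eq:basis}
\sum_kT_k^*ST_k=(\Tr S)I-\sigma S^{\intercal},\qquad\sum_k\Tr(T_k^*S)\,T_k=S-\sigma S^{\intercal}.
\end{equation}
It follows that
\begin{equation}\label{eq:bessel}
\sum_k\norm{ST_kS'}_2^2\le\norm S_2^2\norm{S'}_2^2,\qquad\sum_k|\Tr(T_k^*S)|^2\le2\norm S_2^2 .
\end{equation}
For a smooth matrix-valued function $\xi$ of $U$, define
\[
\partial_k\xi(U)=\frac{\dd}{\dd t}\Big|_{t=0}\xi(\mathrm e^{tT_k}U),\qquad\dv\xi=\sum_k\Tr(T_k^*\partial_k\xi).
\]
Invariance of the Haar measure gives $\E\dv\xi=0$. By \eqref{eq:basis}, a term $S[T_k,\wt B]S'$ in $\partial_k\xi$ contributes
\begin{equation}\label{eq:rule}
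\Tr S\,\Tr(\wt BS')-\Tr(S\wt B)\Tr S'-\sigma\Tr([S^{\intercal},\wt B]S')
\end{equation}
to $\dv\xi$.

Let $G=G(z)=(z-H)^{-1}$ and $g=\tr G$; with this sign, $G$ is positive above the spectrum. For a matrix $K$ define
\begin{equation}\label{eq:Qdef}
Q_A(K)=g\tr(\wt BGK)-\tr(\wt BG)\tr(GK),\qquad\omega_A^c=z-\frac{\tr(\wt BG)}{g}.
\end{equation}
Define $Q_B$ and $\omega_B^c$ by the exchange $(A,B,U)\to(B,A,U^*)$. This exchange turns $G$ into $U^*GU$ and preserves the eigenvalues, so each statement about $A$ below has a counterpart for $B$. From $\wt BG=(z-A)G-I$ we get
\begin{equation}\label{eq:Qalg}
Q_A(K)=g\big(\tr(K(\omega_A^c-A)G)-\tr K\big),\qquad\omega_A^c+\omega_B^c-\frac1g=z .
\end{equation}
Now $\partial_kG=G[T_k,\wt B]G$ and $[G,\wt B]=[A,G]$, and $G^{\intercal}=G$ when $\sigma=1$. Hence for deterministic $K$ and nonreal $z$, the rule \eqref{eq:rule} gives
\begin{equation}\label{eq:Qdiv}
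\dv(GK)=N^2Q_A(K)-\sigma\Tr([A,G]GK).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a small $\epsilon>0$ and put
\[
\psi=N^{-1/3},\qquad\kappa=N^{-2/3+\epsilon},\qquad\theta_\iota=\omega_\iota^c-\omega_\iota(g_*).
\]
The first proposition plays the part of a local law.

\begin{prop}\label{prop:edge}
Under Assumption \ref{ass}, with overwhelming probability we have $\lambda_1<E+\kappa$ and, at the point $z=E+\kappa$,
\[
\tr G^2\le N^{1/3},\qquad|g-g_*|+|\theta_A|+|\theta_B|\le C\sqrt\kappa .
\]
\end{prop}

It is the input for the second proposition, which is the comparison estimate. Fix a smooth $f:\R\to[0,\infty)$ such that $f'$ has compact support, and set
\[
\wh H=\gamma N^{2/3}(H-E),\qquad\Phi=\exp\big(-\Tr f(\wh H)\big),\qquad\caL(A,B)=\E\Phi .
\]
Here $E$ and $\gamma$ are the functions of $(A,B)$ given by \eqref{eq:Egamma}. We denote the eigenvalues of $\wh H$ by $x_1\ge\dots\ge x_N$.

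\begin{prop}\label{prop:comp}
Let Assumption \ref{ass} hold, and let $D_A,D_B$ be deterministic real diagonal matrices of norm $O(1)$. Then for every $\delta>0$,
\[
\frac{\dd}{\dd t}\Big|_{t=0}\caL(A+tD_A,B+tD_B)=O(N^{-1/6+\delta}).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Permuting the entries of $A$ or $B$ does not affect the law of the spectrum of $H$, so we take them in decreasing order. Let $(A',B')$ be a second such sequence satisfying Assumption \ref{ass}, with both limits equal to the semicircle law of variance $1/2$. We claim that
\begin{equation}\label{eq:compare}
\caL(A,B)-\caL(A',B')\to0 .
\end{equation}
Put $A_t=(1-t)A+tA'$ and $B_t=(1-t)B+tB'$. We first check that $(A_{t_N},B_{t_N})$ satisfies Assumption \ref{ass} whenever $t_N\to t$ in $[0,1]$.

For a measure $\mu$ with nonincreasing quantile function $q$ on $(0,1)$, put $d=e_\mu-q$. Then $\mu$ is admissible if and only if $d>0$ and $\int_0^1d^{-2}=\infty$. Let $d_0$ correspond to $\mu_\alpha$ and $d_1$ to the semicircle law, so that $d_1(v)\le Cv^{2/3}$. Quantile functions and upper edges interpolate linearly along the path. Hence $\mu_{A_{t_N}}$ converges, together with its upper edge, to a measure for which $d=(1-t)d_0+td_1>0$. If $d_1\le d_0$ near $0$, then $d\le d_0$ there and $\int d^{-2}=\infty$. Otherwise $d(v)\le Cv^{2/3}$ along a sequence $v\to0$, and $\int d^{-2}\ge v\,d(v)^{-2}\to\infty$. So the limit is admissible. The same applies to $B$.

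Every sequence in $[0,1]$ has a convergent subsequence. Therefore Lemma \ref{lem:det} and Proposition \ref{prop:comp} show that, for large $N$, the function $t\mapsto\caL(A_t,B_t)$ is defined on all of $[0,1]$, and that its derivative tends to zero uniformly. This proves \eqref{eq:compare}.

Now let $A',B'$ list the eigenvalues of $W_1/\sqrt2$ and $W_2/\sqrt2$, where $W_1,W_2$ are copies of $W$ and $W_1,W_2,U$ are independent. By (G1), \eqref{eq:compare} holds almost surely, and so $\caL(A,B)-\E\caL(A',B')\to0$. By invariance, the spectrum of $A'+UB'U^*$ is distributed as that of $(W_1+W_2)/\sqrt2$, that is, as that of $W$. For this pair the limit of $Z$ is $u+1/u$. By Lemma \ref{lem:det} and (G2), its parameters satisfy $\gamma'\to1$ and $N^{2/3}(E'-2)\to0$ in probability. Thus, by (G3), its rescaled top eigenvalue has the limiting distribution function $F_{2-\sigma}$.

Given $s\in\R$ and $\delta,n>0$, choose $f$ equal to $0$ on $(-\infty,s]$ and to $n$ on $[s+\delta,\infty)$. Then
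\[
\mathbf 1(x_1\le s)\le\Phi\le\mathbf 1(x_1\le s+\delta)+\mathrm e^{-n}.
\]
Applying this to both pairs, we obtain for the pair $(A,B)$ that
\[
\limsup_{N\to\infty}\P(x_1\le s)\le F_{2-\sigma}(s+\delta)+\mathrm e^{-n},\qquad
\liminf_{N\to\infty}\P(x_1\le s+\delta)\ge F_{2-\sigma}(s)-\mathrm e^{-n}.
\]
Since $s,\delta,n$ are arbitrary, $\P(x_1\le s)\to F_{2-\sigma}(s)$. By Lemma \ref{lem:det} we may replace $\gamma$ by $\gamma_+$, and under \eqref{eq:rate} also $E$ by $E_+$.
\end{proof}

\section{Proof of Proposition \ref{prop:edge}}\label{sec:edge}

\subsection{Concentration of a divergence}

\begin{lem}\label{lem:div}
Let $v_k$ be smooth complex functions on the group such that, everywhere,
\[
N\sum_k|v_k|^2+\sum_{k,l}|\partial_lv_k|^2\le1 .
\]
Then $\P(|\sum_k\partial_kv_k|>r)\le C\mathrm e^{-cr}$ for all $r>0$, with universal constants.
\end{lem}

\begin{proof}
We may assume that the $v_k$ are real. Put $V=\frac12\sum_kv_kT_k$, and define two linear maps of the Lie algebra by
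\[
\Lambda T_l=\partial_lV,\qquad\Sigma=\int_0^1\mathrm e^{-t\ad V}\dd t .
\]
The $T_k$ are orthogonal and of equal length, so $\norm\Lambda_2\le\frac12$. Also $\Tr\Lambda=\frac12\sum_k\partial_kv_k$. Since $\mathrm e^{-t\ad V}$ is an isometry, we have $\norm\Sigma\le1$ and
\[
\norm{\Sigma-I}_2\le\norm{\ad V}_2\le2\sqrt N\norm V_2\le2 .
\]
Consider the map $\Theta(U)=\mathrm e^{V(U)}U$ of the group to itself. By Duhamel's formula,
\[
(\partial_l\Theta)\Theta^{-1}=\mathrm e^{V}(T_l+\Sigma\Lambda T_l)\mathrm e^{-V},
\]
so its Jacobian is $\det(I+\Sigma\Lambda)$. As $\Theta$ is homotopic to the identity, pulling back the volume form by $\Theta$ preserves its integral. That is, $\E\det(I+\Sigma\Lambda)=1$. Since $\norm{\Sigma\Lambda}_2\le\frac12$, the determinant is positive and
\[
\log\det(I+\Sigma\Lambda)=\Tr(\Sigma\Lambda)+O(1)=\Tr\Lambda+O(1).
\]
Hence $\E\exp(\Tr\Lambda)\le C$. The same holds for $-V$, and Markov's inequality finishes the proof.
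\end{proof}

\begin{lem}\label{lem:Q}
Uniformly in nonreal $z=O(1)$ and deterministic $K$ of norm $O(1)$, with overwhelming probability
\[
|Q_\iota(K)|\le N^{-1+\epsilon/5}\tr|G|^2 .
\]
\end{lem}

\begin{proof}
Let $\nu=\norm G_2^2$, so that $\nu\ge cN$, and take $v_k=\Tr(T_k^*GK)/\nu$. By \eqref{eq:bessel},
\[
\sum_k|v_k|^2\le\frac C\nu\le\frac CN,\qquad\sum_l\norm{\partial_lG}_2^2\le C\nu^2,\qquad\sum_l|\partial_l\nu|^2\le4\nu\sum_l\norm{\partial_lG}_2^2\le C\nu^3 .
\]
Consequently $\sum_{k,l}|\partial_lv_k|^2\le C\sum_l\norm{\partial_l(G/\nu)}_2^2\le C$. So Lemma \ref{lem:div} applies to a constant multiple of $(v_k)$. By \eqref{eq:Qdiv} and the same bounds,
\[
\sum_k\partial_kv_k=\frac{\dv(GK)}{\nu}-\sum_k\frac{v_k\,\partial_k\nu}{\nu}=\frac{N^2Q_A(K)}{\nu}+O(1).
\]
The claim follows because $\nu=N\tr|G|^2$.
\end{proof}

\subsection{Continuity argument}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
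Put $\ell=N^{-2/3}$ and $\delta=N^{-2/3+\epsilon/4}$, so that $\ell\ll\delta\ll\kappa$. Call a real number $x$ \emph{good} if $x>\lambda_1$ and, at $z=x$,
\begin{equation}\label{eq:good}
\tr G^2\le N^{1/3},\qquad g\le g_*,\qquad\theta_A\ge0,\qquad\theta_B\ge0 .
\end{equation}
The first condition forces $x-\lambda_1\ge\ell$, so the good set is closed. For $x>\lambda_1$ the matrix $G$ is positive, whence $|\omega_\iota^c-x|\le\norm A+\norm B$. We can therefore fix a large constant $L$ such that all points of $[L,L+1]$ are good, and such that $g\ge c$ and $\omega_\iota^c\le2L$ on $(\lambda_1,L+1]$.

By Lemma \ref{lem:det}, the matrices $K=(\omega-A)^{-1}$ with $\omega\in[\omega_A(g_*),2L]$ are bounded. Apply Lemma \ref{lem:Q} to them at $z=x+\ii N^{-10}$, with a union bound over $\omega$ and $x\in[-L,L+1]$ in grids of mesh $N^{-10}$, and do the same for $B$. At a good point $\norm G\le N^{2/3}$, so moving to the nearest grid point changes $Q_\iota(K)$ and $\tr|G|^2$ by $O(N^{-5})$. Thus, with overwhelming probability, $|Q_A((\omega-A)^{-1})|\le\delta$ at all good $x\le L+1$ and for all such $\omega$, and likewise for $B$. The rest of the proof is deterministic on this event.

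Let $x\in[E+\kappa,L+1]$ be good. Taking $\omega=\omega_\iota^c$ and using \eqref{eq:Qalg}, we find $|g-g_\iota(\omega_\iota^c)|\le C\delta$. Both numbers lie in $[c,g_*]$. By \eqref{eq:slope} and the second identity in \eqref{eq:Qalg},
\begin{equation}\label{eq:approx}
\omega_\iota^c=\omega_\iota(g)+O(\delta),\qquad Z(g)=x+O(\delta).
\end{equation}
Since $\delta\ll x-E$, another use of \eqref{eq:slope} yields
\begin{equation}\label{eq:root}
g_*-g\sim\theta_A\sim\theta_B\sim\sqrt{x-E}.
\end{equation}

Now take the smallest $x\ge E+\kappa$ such that every point of $[x,L+1]$ is good. By \eqref{eq:root} and \eqref{eq:slope}, we have $-Z'\ge c\sqrt\kappa$ between $g(x+\ell)$ and $g(x)$. Using $x-\lambda_1\ge\ell$ and then \eqref{eq:approx}, we get
\[
\frac\ell2\tr G(x)^2\le g(x)-g(x+\ell)\le\frac C{\sqrt\kappa}\Big(Z(g(x+\ell))-Z(g(x))\Big)\le\frac{C\delta}{\sqrt\kappa}.
\]
Hence $\tr G(x)^2\le CN^{1/3-\epsilon/4}$. Together with \eqref{eq:root}, this shows that all inequalities in \eqref{eq:good} are strict at $x$. By minimality $x=E+\kappa$, and \eqref{eq:root} completes the proof.
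\end{proof}

\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

\subsection{Preliminaries for the proof}
From now on the spectral parameter lies in
\[
\caD=\{z\in\C:\ |z-E|\le4\kappa,\ |\im z|\ge N^{-2/3-\epsilon}\},
\]
and we write $\zeta=z-E$ and $w=g-g_*$. A \emph{weight} is a deterministic real diagonal matrix of norm $O(1)$.

\begin{nrem}
We write $X=O_*(Y)$ if $|X|\le N^{C\epsilon}Y$ with overwhelming probability, uniformly in $z\in\caD$, where $C$ is a numerical constant. Whenever we take the expectation of such a bound, $X$ is deterministically at most a power of $N$, so the exceptional event can be ignored.
\end{nrem}

By Lemma \ref{lem:det}, the matrices
\[
X_A=\omega_A(g_*)-A,\qquad X_B=\omega_B(g_*)-B,\qquad M_\iota=X_\iota^{-1}
\]
are positive weights, and $\tr M_\iota=g_*$. For a weight $D$ put
\[
\varphi_\iota(D)=\frac{\tr(DM_\iota^2)}{\tr M_\iota^2},\qquad y_A(D)=\tr D(G-M_A),\qquad y_B(D)=\tr D(U^*GU-M_B).
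\]
Then $y_\iota(I)=w$. Taking $K=DM_\iota$ in \eqref{eq:Qalg} gives
\begin{equation}\label{eq:basic}
y_\iota(D)=-\theta_\iota\tr(DM_\iota^2)-\theta_\iota\,y_\iota(DM_\iota)+g^{-1}Q_\iota(DM_\iota).
\end{equation}

\begin{lem}\label{lem:size}
We have $\tr|G|^2=O_*(\psi^{-1})$ and $w=O_*(\psi)$. For every weight $D$,
\begin{equation}\label{eq:size}
Q_\iota(D)=O_*(\psi^2),\qquad\theta_\iota=-\frac{w}{\tr M_\iota^2}+O_*(\psi^2),\qquad y_\iota(D)=\varphi_\iota(D)w+O_*(\psi^2).
\end{equation}
\end{lem}

\begin{proof}
For $z\in\caD$, $|z'-E|\le4\kappa$ and $\lambda\in\R$ we have
\begin{equation}\label{eq:move}
|z'-\lambda|\le9N^{2\epsilon}|z-\lambda|.
\end{equation}
Take $z'=E+\kappa$. Proposition \ref{prop:edge} then gives the bound on $\tr|G|^2$, and Lemma \ref{lem:Q} gives the bound on $Q_\iota$. By the resolvent identity, $\tr S(G(z)-G(z'))=O_*(\psi)$ for any bounded, possibly random, matrix $S$. With $S=I,A,\wt B$ and Proposition \ref{prop:edge}, we obtain $w,\theta_\iota=O_*(\psi)$.

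Now \eqref{eq:basic} gives $y_\iota(D)=O_*(\psi)(1+|y_\iota(DM_\iota)|)$. For every weight, $y_\iota=O_*(\psi^{-1/2})$ by Cauchy--Schwarz. Two iterations improve this to $O_*(\psi)$. Inserting that bound in \eqref{eq:basic} yields $y_\iota(D)=-\theta_\iota\tr(DM_\iota^2)+O_*(\psi^2)$. The case $D=I$ is the second estimate in \eqref{eq:size}, and the third follows.
\end{proof}

For a pair of weights $\bD=(D_A,D_B)$ write $y(\bD)=\sum_\iota y_\iota(D_\iota)$ and $Q(\bD)=\sum_\iota Q_\iota(D_\iota)$. We call the pair \emph{centered} if $\varphi_A(D_A)=\varphi_B(D_B)=0$, and \emph{doubly centered} if in addition $\varphi_A(D_AA)=\varphi_B(D_BB)=0$. Given $\bD$, a dot denotes the derivative at $t=0$ along $(A+tD_A,B+tD_B)$. For instance, $\dot H=D_A+UD_BU^*$.

The next two lemmas are ingredients (ii) and (iii) of the introduction. They are proved in Section \ref{sec:lemmas}.

\begin{lem}\label{lem:exp}
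Let $\bD$ be a pair of weights. Then $\dot E=\sum_\iota\varphi_\iota(D_\iota)$ and $\dot g_*,\dot\gamma=O(1)$. There are doubly centered pairs $\bK,\bK'$, independent of $z$, such that
\begin{equation}\label{eq:exp}
y(\bD)=\dot Ew-\dot g_*\zeta-\frac{\dot\gamma}{\gamma}\zeta w+Q(\bK)+wQ(\bK')+O_*(\psi^4).
\end{equation}
\end{lem}

Let $\mathbf u_i$ be orthonormal eigenvectors of $H$, and define
\[
\ov S_{ij}=\mathbf u_i^*S\mathbf u_j,\qquad G_i=\frac1{z-\lambda_i},\qquad z_0=E+3\kappa+\ii\kappa\in\caD,\qquad r_i=\frac{\kappa}{|z_0-\lambda_i|}.
\]
The definition of $x_i$, Lemma \ref{lem:size} and \eqref{eq:move} give, in turn,
\begin{equation}\label{eq:r}
\frac c{1+|x_i|}\le r_i\le1,\qquad\sum_ir_i^2=O_*(1),\qquad G_i=O_*(\psi^{-2}r_i).
\end{equation}

\begin{lem}\label{lem:overlap}
If $D$ is a weight with $\varphi_A(D)=0$, then
\[
\E\sum_{i,j}r_ir_j|\ov D_{ij}|^2=O_*(\psi),\qquad\E\sum_{i,j}r_i^2r_j|\ov D_{ij}|^2=O_*(\psi^{3/2}).
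\]
\end{lem}

\subsection{Proof of Proposition \ref{prop:comp}}
For $h\in C_c^\infty(\R)$ and a pair of weights $\bD$, define
\[
\Delta(h,\bD)=\E\Big[\Phi\Tr\Big(h(\wh H)\Big(\dot H-\dot E+\frac{\dot\gamma}\gamma(H-E)\Big)\Big)\Big].
\]
The derivative in Proposition \ref{prop:comp} equals $-\gamma\psi^{-2}\Delta(f',\bD)$. As $\epsilon$ is arbitrary, it suffices to prove
\begin{equation}\label{eq:goal}
\Delta(h,\bD)=O_*(\psi^{5/2}).
\end{equation}
By \eqref{eq:r}, the support of $h$ contains $O_*(1)$ of the $x_i$. So we start from the bounds
\begin{equation}\label{eq:trivial}
\Delta(h,\bD)=O_*(1),\qquad\Tr\big(h(\wh H)(H-E)\big)=O_*(\psi^2).
\end{equation}

\subsubsection*{Step (i): Reduction to $Q$}
Take an almost analytic extension $\wt h\in C_c^\infty(\C)$ of $h$, so that $\bar\partial\wt h(z)=O(|\im z|^n)$ for every $n$; see \cite[Chapter 8]{DS}. Set
\[
\caI[\phi]=-\frac N\pi\int_\C\phi(z)\,\frac{\partial}{\partial\bar z}\Big[\wt h\big(\gamma\psi^{-2}(z-E)\big)\Big]\dd^2z .
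\]
This functional vanishes on polynomials, and $\caI[G_i]=Nh(x_i)$ by the Cauchy--Pompeiu formula. The integral runs over $|z-E|\le C\psi^2$. If $|\phi(z)|\le C|\im z|^{-3}$ there, then the part outside $\caD$ is negligible and
\begin{equation}\label{eq:Ibound}
|\caI[\phi]|\le C\psi^{-1}\sup_\caD|\phi|+O(N^{-10}).
\end{equation}
Since $\zeta G=I+(H-E)G$, we have
\[
\caI[y(\bD)]=\Tr(h(\wh H)\dot H),\qquad\caI[w]=\Tr h(\wh H),\qquad\caI[\zeta w]=\Tr\big(h(\wh H)(H-E)\big).
\]
Multiply \eqref{eq:exp} by $\Phi$, take the expectation and apply $\caI$. All explicit terms of \eqref{eq:exp} are $O(|\im z|^{-3})$, so \eqref{eq:Ibound} applies to the error. We obtain
\begin{equation}\label{eq:DeltaQ}
\Delta(h,\bD)=\caI\big[\E\,\Phi Q(\bK)\big]+\caI\big[\E\,\Phi wQ(\bK')\big]+O_*(\psi^3).
\end{equation}

\subsubsection*{Step (ii): Integration by parts}
By symmetry we only discuss $Q_A(K)$, where $K$ is $K_A$ or $K_A'$. Put $\mathring A=A-\varphi_A(A)$. Because the pairs are doubly centered, Lemma \ref{lem:overlap} applies to each of $\mathring A$, $K$ and $K\mathring A$.

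Let $\Psi$ be $\Phi$ or $w\Phi$. Then $\partial_k\Psi=\Tr(P[T_k,\wt B])$, where $P$ is the function of $H$ with eigenvalues
\[
P_i=-\gamma\psi^{-2}f'(x_i)\Phi\qquad\text{or}\qquad P_i=\big(-\gamma\psi^{-2}f'(x_i)w+N^{-1}G_i^2\big)\Phi,
\]
respectively. As $P$ commutes with $H$, we may write $\partial_k\Psi=-\Tr(T_k[A,P])$. When $\sigma=1$ the matrix $[A,P]$ is antisymmetric. So the second identity in \eqref{eq:basis} gives
\[
\dv(\Psi GK)=\Psi\dv(GK)-(1+\sigma)\Tr([A,P]GK).
\]
Take the expectation, insert \eqref{eq:Qdiv}, and replace $A$ by $\mathring A$ in the commutators. With $\wh P_i=(1+\sigma)P_i+\sigma\Psi G_i$, the result is
\begin{equation}\label{eq:ibp}
\E\,\Psi Q_A(K)=\frac1{N^2}\,\E\Big[\sum_i\wh P_iG_i\ov{K\mathring A}_{ii}-\sum_{i,j}\wh P_iG_j\ov{\mathring A}_{ij}\ov K_{ji}\Big].
\end{equation}

First let $\Psi=w\Phi$. By \eqref{eq:r} and $w=O_*(\psi)$, we have $N^{-2}\wh P_iG_j=O_*(\psi^3r_ir_j)$. Cauchy--Schwarz, \eqref{eq:r} and the first bound in Lemma \ref{lem:overlap} give
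\[
\E\sum_ir_i^2|\ov{K\mathring A}_{ii}|=O_*(\psi^{1/2}),\qquad\E\sum_{i,j}r_ir_j|\ov{\mathring A}_{ij}\ov K_{ji}|=O_*(\psi).
\]
Thus \eqref{eq:ibp} is $O_*(\psi^{7/2})$. By \eqref{eq:Ibound}, the second term of \eqref{eq:DeltaQ} is $O_*(\psi^{5/2})$.

Next let $\Psi=\Phi$. Here we apply $\caI$ before estimating. By partial fractions,
\[
N^{-2}\caI[\wh P_iG_j]=\gamma\psi\,\Phi\,\Gamma(x_i,x_j),\qquad\Gamma(x,x')=-(1+\sigma)f'(x)h(x')+\sigma\frac{h(x)-h(x')}{x-x'},
\]
where the quotient means $h'(x)$ if $x=x'$. The kernel $\Gamma$ vanishes unless one of its arguments lies in $\supp h$, and it is bounded by $C(1+|x|+|x'|)^{-1}$. Hence $|\Gamma(x_i,x_j)|\le C(r_i^2r_j+r_ir_j^2)$ by \eqref{eq:r}. By the second bound in Lemma \ref{lem:overlap}, the double sum in \eqref{eq:ibp} contributes $O_*(\psi\cdot\psi^{3/2})$ to \eqref{eq:DeltaQ}. The single sum contributes exactly
\begin{equation}\label{eq:single}
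\gamma\psi\,\E\big[\Phi\Tr\big(h_1(\wh H)K_A\mathring A\big)\big],\qquad h_1(x)=\Gamma(x,x).
\end{equation}

\subsubsection*{Step (iii): Conclusion}
The function $h_1$ belongs to $C_c^\infty(\R)$ and does not depend on $N$. The pair $\bD_1=(K_A\mathring A,K_B\mathring B)$, where $\mathring B=B-\varphi_B(B)$, is centered, so $\dot E=0$ in its direction. By the second bound in \eqref{eq:trivial}, the sum of \eqref{eq:single} and its counterpart for $B$ is $\gamma\psi\Delta(h_1,\bD_1)+O_*(\psi^3)$. We have shown that
\[
\Delta(h,\bD)=\gamma\psi\,\Delta(h_1,\bD_1)+O_*(\psi^{5/2}).
\]
Using this relation three times, and then the first bound in \eqref{eq:trivial}, proves \eqref{eq:goal}. \qed

\section{Proofs of the expansion and the overlap bound}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:exp}}

\subsubsection*{Step (i): Two exact identities}
Put $p_\iota=g_*^2/\tr M_\iota^2$, so that $\varphi_\iota(X_\iota)=p_\iota/g_*$. Since $\omega_\iota'(g_*)=-1/\tr M_\iota^2$, the equation $Z'(g_*)=0$ says that $p_A+p_B=1$. Consider the centered pairs
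\[
\bJ=\Big(X_A-\frac{p_A}{g_*},\ X_B-\frac{p_B}{g_*}\Big),\qquad\bJ'=\Big(X_A^2-\frac{X_A}{g_*},\ -X_B^2+\frac{X_B}{g_*}\Big).
\]
With $Y=X_A-UX_BU^*$, the equation $Z(g_*)=E$ gives
\[
J_A+UJ_BU^*=E-H,\qquad J_A'+UJ_B'U^*=\tfrac12\big(Y(E-H)+(E-H)Y\big).
\]
Moreover $\sum_\iota\tr(J_\iota M_\iota)=1$ and $\sum_\iota\tr(J_\iota'M_\iota)=\tr Y$. As $(E-H)G=G(E-H)=I-\zeta G$, it follows that
\begin{equation}\label{eq:exact}
y(\bJ)=-\zeta(g_*+w),\qquad y(\bJ')=-\zeta\big(y_A(X_A)-y_B(X_B)\big).
\end{equation}
By \eqref{eq:size}, the latter is $\zeta w(p_B-p_A)/g_*+O_*(\psi^4)$.

\subsubsection*{Step (ii): Expansion}
The linear map $\bD\mapsto(\varphi_A(D_AM_A),\varphi_B(D_BM_B))$ sends $\bJ$ to $-(s_A,s_B)$ and $\bJ'$ to $(-p_B,p_A)/g_*$, where
\[
s_\iota=\frac{\tr M_\iota\,\tr M_\iota^3}{(\tr M_\iota^2)^2}-1 .
\]
Both $p_\iota$ and $s_\iota$ have positive limits. For $s_\iota$ this is the Cauchy--Schwarz inequality, which is strict because $\mu_\alpha,\mu_\beta$ are not point masses. So the determinant $-(s_Ap_A+s_Bp_B)/g_*$ of the two image vectors stays away from zero.

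Suppose first that $\bD$ is centered. By the preceding paragraph we can choose $a,a'=O(1)$ such that the weights
\[
K_\iota=(D_\iota-aJ_\iota-a'J_\iota')M_\iota
\]
satisfy $\varphi_\iota(K_\iota)=0$. They also satisfy $\varphi_\iota(K_\iota X_\iota)=0$, so $\bK$ is doubly centered. Apply \eqref{eq:basic} to the weight $K_\iota X_\iota$. The first term vanishes, and by \eqref{eq:size} both $y_\iota(K_\iota)$ and $Q_\iota(K_\iota)$ are $O_*(\psi^2)$. Hence
\[
y_\iota(K_\iota X_\iota)=\frac{w\,y_\iota(K_\iota)}{\tr M_\iota^2}+\Big(\frac1{g_*}-\frac w{g_*^2}\Big)Q_\iota(K_\iota)+O_*(\psi^4).
\]
Summing over $\iota$ and using \eqref{eq:exact}, we find deterministic $b,b'=O(1)$ such that
\begin{equation}\label{eq:once}
y(\bD)=b\zeta+b'\zeta w+w\,y(\bD^\flat)+\Big(\frac1{g_*}-\frac w{g_*^2}\Big)Q(\bK)+O_*(\psi^4),
\end{equation}
where $D^\flat_\iota=K_\iota/\tr M_\iota^2$. The pair $\bD^\flat$ is again centered. Applying \eqref{eq:once} to it and multiplying by $w$ gives
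\[
w\,y(\bD^\flat)=b^\flat\zeta w+g_*^{-1}wQ(\bK^\flat)+O_*(\psi^4),
\]
with $b^\flat=O(1)$ and $\bK^\flat$ doubly centered. We substitute this in \eqref{eq:once}.

A general pair becomes centered when $\varphi_\iota(D_\iota)$ is subtracted from $D_\iota$, and $y_\iota(I)=w$. After renaming the doubly centered pairs, we arrive at
\begin{equation}\label{eq:expc}
y(\bD)=c_1w+c_2\zeta+c_3\zeta w+Q(\bK)+wQ(\bK')+O_*(\psi^4),
\end{equation}
where $c_1=\sum_\iota\varphi_\iota(D_\iota)$, and $c_2,c_3=O(1)$ depend only on $A$, $B$ and $\bD$.

\subsubsection*{Step (iii): Identification of the coefficients}
We repeat Step (ii) for the deterministic solution. Fix $N$, let $w$ be a small real number, and for this step only redefine
\[
g=g_*+w,\quad\zeta=Z(g)-E,\quad\theta_\iota=\omega_\iota(g)-\omega_\iota(g_*),\quad R_\iota=(X_\iota+\theta_\iota)^{-1},\quad y_\iota(D)=\tr D(R_\iota-M_\iota).
\]
Then $\zeta=O(w^2)$ and $y_\iota(I)=w$. Since $R_\iota-M_\iota=-\theta_\iota M_\iota R_\iota$, both \eqref{eq:basic} and \eqref{eq:size} hold with $Q_\iota=0$ and with $O(w^2)$ in place of $O_*(\psi^2)$. The identities \eqref{eq:exact} hold as well, because
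\[
y_\iota(X_\iota)=-\theta_\iota g,\qquad y_\iota\Big(X_\iota^2-\frac{X_\iota}{g_*}\Big)=\theta_\iota\Big(\theta_\iota g+\frac w{g_*}\Big),\qquad(\theta_A+\theta_B)g+\frac w{g_*}=\zeta g .
\]
Step (ii) used nothing else. So, with the same coefficients as in \eqref{eq:expc},
\begin{equation}\label{eq:detexp}
y(\bD)=c_1w+c_2\zeta+c_3\zeta w+O(w^4)\qquad\text{as }w\to0 .
\end{equation}

Let $\dot Z$ be the derivative of $Z$ in the direction $\bD$ at a fixed argument. Differentiating $\tr(\omega-A-tD_A)^{-1}=g$ and its counterpart for $B$, once in $t$ and once in $g$, shows that
\[
\dot Z(g)=\sum_\iota\frac{\tr(D_\iota R_\iota^2)}{\tr R_\iota^2}=\frac{\dd}{\dd w}y(\bD).
\]
All functions here are analytic in $w$. Comparing Taylor coefficients with \eqref{eq:detexp}, we get at the point $g_*$
\[
\dot Z=c_1,\qquad\dot Z'=c_2Z'',\qquad\dot Z''=c_2Z'''+3c_3Z''.
\]
Therefore $\dot E=c_1$ and $\dot g_*=-\dot Z'/Z''=-c_2$. The total derivative of $Z''(g_*)$ is $\dot Z''+\dot g_*Z'''=3c_3Z''$, so \eqref{eq:Egamma} gives $\dot\gamma/\gamma=-c_3$. This turns \eqref{eq:expc} into \eqref{eq:exp}. \qed

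\subsection{Proof of Lemma \ref{lem:overlap}}
Take $z=z_0$, and set
\[
\caT=\tr(GDGD),\qquad\caS=\frac1{N\kappa^2}\sum_{i,j}r_ir_j|\ov D_{ij}|^2,\qquad\caS'=\frac1{N\kappa^2}\sum_{i,j}r_i^2r_j|\ov D_{ij}|^2 .
\]
Since $N\kappa^2=N^{2\epsilon}\psi$, it suffices to show that $\E\caS=O(1)$ and $\E\caS'=O_*(\psi^{1/2})$.

With overwhelming probability $\lambda_1<E+\kappa$. Then the argument of $z_0-\lambda_i$ lies in $(0,\pi/6)$ and has sine $r_i$. As $\caT=N^{-1}\sum_{i,j}G_iG_j|\ov D_{ij}|^2$, on this event
\begin{equation}\label{eq:sector}
\re\caT\ge\tfrac12\caS,\qquad-\im\caT\ge\caS'.
\end{equation}
For any bounded, possibly random, matrix $S$, Cauchy--Schwarz and Lemma \ref{lem:size} give
\begin{equation}\label{eq:CS}
|\tr(GDGS)|\le\caS^{1/2}\norm S(\tr|G|^2)^{1/2}=O_*(\psi^{-1/2}\caS^{1/2}).
\end{equation}
Also $\norm G_2=O_*(\psi^{-2})$, and $\norm{GDG}_2^2\le N\kappa^{-2}\caS\le\psi^{-7}\caS$ because $r_i\le1$.

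Let $K=DM_A$. Applying \eqref{eq:rule} to each of the two resolvents in $GDGK$, we find
\begin{equation}\label{eq:div2}
\begin{aligned}
N^{-2}\dv(GDGK)={}&Q_A(DGK)+\tr(GDG)\tr(\wt BGK)-\tr(GDG\wt B)\tr(GK)\\
&-\sigma N^{-2}\Tr\big([G,\wt B]GDGK+[GDG,\wt B]GK\big).
\end{aligned}
\end{equation}
The second line is bounded by $CN^{-2}\norm G_2\norm{GDG}_2=O_*(\psi^{1/2}\caS^{1/2})$. The hypothesis $\varphi_A(D)=0$ means that $\tr(KM_A)=0$, so $\tr(GK)=y_A(K)=O_*(\psi)$. Then \eqref{eq:Qdef} and \eqref{eq:size} give $\tr(\wt BGK)=O_*(\psi)$. By \eqref{eq:CS}, the second and third terms of \eqref{eq:div2} are thus $O_*(\psi^{1/2}\caS^{1/2})$ as well. For the first term, \eqref{eq:Qalg}, Lemma \ref{lem:size} and \eqref{eq:CS} yield
\[
Q_A(DGK)=g\big(\caT+\theta_A\tr(GDGK)-\tr(KDG)\big)=g_*\big(\caT-\tr(D^2M_A^2)\big)+O_*(\psi+\psi^{1/2}\caS^{1/2}).
\]
The left side of \eqref{eq:div2} has mean zero. Hence
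\[
\E\caT=\tr(D^2M_A^2)+O_*\big(\psi^{1/2}(1+\E\caS)^{1/2}\big).
\]
The main term is real and bounded. By \eqref{eq:sector}, the real part of this relation gives $\E\caS=O(1)$, and then its imaginary part gives $\E\caS'=O_*(\psi^{1/2})$. \qed

\appendix
\section{Proofs of Lemmas \ref{lem:sqrt} and \ref{lem:det}}\label{sec:app}

\subsubsection*{The critical point}
Let $\mu$ be compactly supported and not a point mass. For $\omega>e_\mu$ put $I_j=\int(\omega-x)^{-j}\dd\mu(x)$. At $\omega=\omega_\mu(u)$ define
\[
p_\mu(u)=-u^2\omega_\mu'(u)=I_1^2/I_2\in(0,1).
\]
The derivative of $I_1^2/I_2$ in $\omega$ is $2I_1(I_1I_3-I_2^2)/I_2^2$, which is positive by Cauchy--Schwarz. So $p_\mu'<0$, and clearly $p_\mu(0+)=1$. If $\mu$ is admissible, then $p_\mu\to0$ at the right end of its domain. Indeed, $I_2\to\infty$ as $\omega\searrow e_\mu$, there is no atom at $e_\mu$, and for each $\delta>0$,
\[
I_1\le\delta^{-1}+\mu([e_\mu-\delta,e_\mu])^{1/2}I_2^{1/2}.
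\]
It follows that $u^2Z_{\alpha\beta}'(u)=1-p_{\mu_\alpha}(u)-p_{\mu_\beta}(u)$ has positive derivative, and that it increases from $-1$ to a positive limit over the domain of $Z_{\alpha\beta}$. Hence there is a unique critical point $g_+$, and $Z_{\alpha\beta}''(g_+)>0$.

\subsubsection*{The edge of the free convolution}
Put $\mu=\mu_\alpha\boxplus\mu_\beta$ and $e=Z_{\alpha\beta}(g_+)$. The restriction of $Z_{\alpha\beta}$ to $(0,g_+)$ has a real-analytic inverse $\phi$ on $(e,\infty)$. The additivity of the $R$-transform \cite{Voi86} states that $\omega_\mu=Z_{\alpha\beta}$ near $0$. So $g_\mu=\phi$ on $(\max(e,E_+),\infty)$.

If $E_+>e$, then $g_\mu$ continues analytically through $E_+$ with real values on the real axis. By Stieltjes inversion $E_+\notin\supp\mu$, which is absurd. If $E_+<e$, then $\phi'$ is bounded near $e$, contradicting $Z_{\alpha\beta}'(g_+)=0$. Thus $E_+=e$. As the critical point is nondegenerate, $g_\mu$ is an analytic function of $\sqrt{z-E_+}$ near $E_+$, with
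\[
g_\mu(z)=g_+-\big(2/Z_{\alpha\beta}''(g_+)\big)^{1/2}\sqrt{z-E_+}+O(|z-E_+|).
\]
Stieltjes inversion now proves Lemma \ref{lem:sqrt} and Lemma \ref{lem:det}(i).

\subsubsection*{Finite $N$}
By Assumption \ref{ass}, $g_A\to g_\alpha$ with all derivatives, locally uniformly on $(e_{\mu_\alpha},\infty)$, and likewise for $B$. Hence $\omega_A\to\omega_\alpha$, $\omega_B\to\omega_\beta$ and $Z\to Z_{\alpha\beta}$ in the same sense on the domain of $Z_{\alpha\beta}$. In particular $(u^2Z')'\sim1$ and $-\omega_\iota'\sim1$ on its compact subsets, and $Z'$ has a zero $g_*\to g_+$. This zero is unique because $u^2Z'=1-p_{\mu_A}-p_{\mu_B}$ is increasing. This proves (ii).

Let $\delta$ denote the sum in (iii). Inverting $g_A$ and $g_B$ shows that $\omega_A-\omega_\alpha$, $\omega_B-\omega_\beta$ and their first derivatives are $O(\delta)$ at $g_+$. So $Z(g_+)=E_++O(\delta)$ and $Z'(g_+)=O(\delta)$. It follows that $g_*-g_+=O(\delta)$ and $E-E_+=O(\delta)$. Finally, for measures on a fixed bounded interval, the $L^1$ distance between distribution functions is at most $Cd_L$. After an integration by parts, $\delta$ is therefore bounded by a constant times the left side of \eqref{eq:rate}. \qed

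\end{document}
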